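# An elementary proof of the Peherstorfer–Yuditskii asymptotics for the approximation of sgn x

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peherstorfer and Yuditskii found the exact asymptotics of the error of best uniform approximation of $\operatorname{sgn}x$ on $[-1,-a]\cup[a,1]$ by rational functions with poles at $0$ and $\infty$. The known proofs pass to a limit in a family of conformal maps. We give a proof of about a page, which truncates a product of two binomial series and counts sign changes. The same construction gives an explicit error term, and an asymptotic formula that is uniform in the orders of both poles.

## 1. Introduction

Let $0<a<1$, and let $k\ge0$ and $m\ge1$ be integers. Call a real Laurent polynomial $f(x)=\sum_{j=1-2k}^{2m-1}a_jx^j$ *admissible*, and put

$$
L_m^k(a)=\inf_{f\ \text{admissible}}\ \max_{a\le|x|\le1}|\operatorname{sgn}x-f(x)|.
$$

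**Theorem 1** (Peherstorfer–Yuditskii [PY]; for $k=0$, Eremenko–Yuditskii [EY]). *For every fixed $k$ and $a$,*

$$
\lim_{m\to\infty}L^k_m(a)\left(\frac{1+a}{1-a}\right)^{m-\frac12}(2m-1)^{k+\frac12}
=\frac2\pi\left(\frac{1-a^2}{2a}\right)^{k+\frac12}\Gamma\!\left(k+\tfrac12\right).
$$

### Previous proofs

The proof in [PY], which follows the method of [EY], has three stages.

1. The extremal function is represented by a conformal map onto a half-strip with a curvilinear region removed.
2. After renormalization, these maps converge in the sense of Carathéodory. Their integral representations give the asymptotics up to an unknown constant.
3. The constant is identified by letting $a\to1$ and comparing with Bernstein's asymptotics for the best polynomial approximation of $(b+x)^{-s}$.

The simplest proof I know of in the literature is that of Nazarov, Peherstorfer, Volberg and Yuditskii [NPVY]. It keeps the first two stages. It replaces the third by an explicit computation of the limiting map, using a representation theorem for Nevanlinna functions. Conformal maps were later used for two arbitrary intervals [EY2] and for additional fixed poles [LP].

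### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs none of the three stages. We write down one admissible function and check that its error is a constant multiple of $\cos\varphi+o(1)$, where $\varphi$ runs from $0$ to $(k+m)\pi$. This gives the upper and lower bounds together, and the constant comes from a binomial coefficient.

The tools are the binomial series, dominated convergence for series, the intermediate value theorem, and the standard relation $\Gamma(m+\alpha)/\Gamma(m+\beta)\sim m^{\alpha-\beta}$. No result of approximation theory is assumed, not even the existence of a best approximation. The conformal method also describes the exact extremal function, which we neither need nor recover.

Section 3 contains two by-products that go beyond [PY] and [NPVY]. The first is an explicit $O(1/m)$ error term. The second is an asymptotic formula valid whenever $k+m\to\infty$. It covers the regime $k=qm$ raised in Appendix 2 of [PY]. Neither is used in the proof of Theorem 1.

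### Sources of the ideas

The sign-counting argument is de la Vallée Poussin's. Weighted cosines like our $\cos\varphi$ go back to Chebyshev, Markov and Bernstein; see [A]. Taking the real part of a nearly circular error curve is the idea behind the Carathéodory–Fejér method of Trefethen and Gutknecht [T, GT]. The authors of [PY] themselves expected that their formula could be reached by Bernstein's classical method.

## 2. Proof of Theorem 1

Put

$$
n=k+m,\qquad s=k-\tfrac12,\qquad \rho=\frac{1-a}{1+a},\qquad z=e^{i\theta},\qquad w=1-\rho z .
$$

Since $\operatorname{Re}w>0$, we use principal values for $\arg w$ and for powers of $w$ and $\bar w$. All series in $z$ below converge absolutely and have real coefficients.

Replacing $f$ by its odd part does not increase the error. So it suffices to approximate $1$ on $[a,1]$ by the odd admissible functions

$$
f(x)=\frac{P(x^2)}{x^{2k-1}},\qquad \deg P<n .
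$$

Substitute $x=\frac{1+a}{2}|w|$, that is,

$$
x^2=\frac{1+a^2}2-\frac{1-a^2}2\cos\theta .
$$

As $\theta$ goes from $0$ to $\pi$, $x$ increases from $a$ to $1$. The odd admissible functions become exactly the quotients $T(\theta)/|w|^{2k-1}$, where $T$ is a real cosine polynomial of degree less than $n$.

### Step 1. The approximant

Expand

$$
G=\frac{|w|^{2k-1}}{\bar w^{2k}}=(1-\rho z)^{s}(1-\rho/z)^{-s-1}
$$

in powers $z^j$, $j\in\mathbb Z$. Let $R$ be the sum of the terms with $j\ge n$, and define

$$
T=|w|^{2k-1}-2\operatorname{Re}\bigl(\bar w^{2k}R\bigr)=\bar w^{2k}(G-R)-w^{2k}\bar R .
$$

Since $\bar w^{2k}$ is a polynomial in $1/z$, the term $\bar w^{2k}(G-R)$ contains only powers $z^j$ with $j<n$. The term $w^{2k}\bar R$ contains only powers with $j\le 2k-n<n$. Also, $T$ is real-valued and has real coefficients, so its coefficients of $z^j$ and $z^{-j}$ agree.

Hence $T$ is a cosine polynomial of degree less than $n$. The function $f=T/|w|^{2k-1}$ is therefore odd and admissible, and

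$$
1-f=\frac{2\operatorname{Re}(\bar w^{2k}R)}{|w|^{2k-1}} . \tag{1}
$$

### Step 2. Its error

Write the two binomial series as

$$
(1-t)^s=\sum_{j\ge0}b_jt^j,\qquad (1-t)^{-s-1}=\sum_{l\ge0}d_lt^l .
$$

Here $d_l>0$, because $s+1>0$. Multiplying the series gives

$$
R=b_n\rho^nz^n\sum_{j,l\ge0}\frac{b_{n+j+l}}{b_n}\,(\rho z)^j\,d_l\rho^{2l}. \tag{2}
$$

For $r\ge n$ we have

$$
\frac{b_{r+1}}{b_r}=1-\frac{s+1}{r+1}\in(0,1). \tag{3}
$$

So each ratio $b_{n+j+l}/b_n$ lies in $(0,1]$, and tends to $1$ as $n\to\infty$ with $j,l$ fixed.

Replacing all these ratios by $1$ turns the double sum in (2) into $w^{-1}(1-\rho^2)^{-s-1}$. For every $z$, this changes the sum by at most

$$
\delta_n=\sum_{j,l\ge0}\Bigl(1-\frac{b_{n+j+l}}{b_n}\Bigr)\rho^j d_l\rho^{2l},
$$

and $\delta_n\to0$ by dominated convergence.

Now insert (2) into (1). The main term has constant modulus, which is the reason for dividing by $\bar w^{2k}$ in Step 1:

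$$
\frac{z^n\,\bar w^{2k}}{w\,|w|^{2k-1}}=e^{i\varphi},\qquad \varphi(\theta)=n\theta-(2k+1)\arg w .
$$

Since $|\bar w^{2k}|/|w|^{2k-1}=|w|\le1+\rho$, we obtain

$$
|1-f-\Lambda\cos\varphi|\le\varepsilon|\Lambda|\qquad(0\le\theta\le\pi), \tag{4}
$$

where

$$
\Lambda=\frac{2b_n\rho^n}{(1-\rho^2)^{s+1}},\qquad \varepsilon=(1+\rho)(1-\rho^2)^{s+1}\delta_n\longrightarrow0 .
$$

### Step 3. Counting signs

We claim that

$$
(1-\varepsilon)|\Lambda|\le L^k_m(a)\le(1+\varepsilon)|\Lambda| . \tag{5}
$$

The upper bound is immediate from (4).

For the lower bound, note that $\varphi$ is continuous, $\varphi(0)=0$ and $\varphi(\pi)=n\pi$. So there are points $\theta_0<\dots<\theta_n$ in $[0,\pi]$ with $\varphi(\theta_j)=j\pi$. Suppose that an odd admissible $g$ satisfies $|1-g|<(1-\varepsilon)|\Lambda|$ on $[a,1]$. By (4), the difference $g-f=(1-f)-(1-g)$ is nonzero at $\theta_j$ and has the sign of $(-1)^j\Lambda$ there. It therefore has at least $n$ zeros in $(a,1)$.

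This is impossible, because $x^{2k-1}(g-f)$ is a nonzero polynomial in $x^2$ of degree less than $n$. This proves (5), and so $L_m^k(a)\sim|\Lambda|$.

### Step 4. The constant

We have $n!\,|b_n|=|s(s-1)\cdots(s-n+1)|$. The positive factors in this product are $\frac12,\frac32,\dots,k-\frac12$, and the negative ones are $-\frac12,-\frac32,\dots,-(m-\frac12)$. Hence

$$
n!\,|b_n|=\frac{\Gamma(k+\frac12)\,\Gamma(m+\frac12)}{\pi}.
$$

Since $\rho/(1-\rho^2)=(1-a^2)/(4a)$, it follows that

$$
|\Lambda|=\frac2\pi\,\frac{\Gamma(k+\frac12)\,\Gamma(m+\frac12)}{(k+m)!}
\left(\frac{1-a^2}{4a}\right)^{k+\frac12}\left(\frac{1-a}{1+a}\right)^{m-\frac12}. \tag{6}
$$

Finally,

$$
\frac{\Gamma(m+\frac12)}{(k+m)!}\sim\left(\frac{2}{2m-1}\right)^{k+\frac12}\qquad(m\to\infty).
$$

This proves Theorem 1. ∎

## 3. Two by-products

We keep the notation of Section 2.

### An explicit error term

**Proposition 2.** *For all $k\ge0$, $m\ge1$ and $0<a<1$, with $|\Lambda|$ given by (6),*

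$$
\left|\frac{L^k_m(a)}{|\Lambda|}-1\right|\le\frac{(2k+1)(2k+5)(1-a)}{16\,a^2\,(k+m+1)} .
$$

*Proof.* By (3) and Bernoulli's inequality,

$$
1-\frac{b_{n+j+l}}{b_n}\le\frac{(j+l)(s+1)}{n+1}.
$$

Inserting this in the definition of $\delta_n$ and summing, we get

$$
\varepsilon\le\frac{s+1}{n+1}\cdot\frac{1+\rho}{1-\rho}\left(\frac{\rho}{1-\rho}+\frac{(s+1)\rho^2}{1-\rho^2}\right)
=\frac{s+1}{n+1}\cdot\frac{1-a}{4a^2}\,\bigl(2+(s+1)(1-a)\bigr).
$$

The last factor is at most $k+\frac52$. Now apply (5), which holds for every $m$. ∎

### Both pole orders may grow

**Theorem 3.** *Fix $a\in(0,1)$. For $k,m\ge1$ put*

$$
J=\frac2\pi\int_0^\rho u^{m-\frac12}\left(\frac{\rho-u}{1-\rho u}\right)^{k-\frac12}\frac{du}{1-u^2}.
$$

*Then, as $k+m\to\infty$ in any manner,*

$$
L^k_m(a)=J\left(1+O\Bigl(\frac1{k+m}\Bigr)\right),
$$

*with an implied constant that depends only on $a$.*

*Proof.* Let $p(u)$ be the integrand of $J$, normalized to be a probability density on $(0,\rho)$. Let $\lambda$ be its mean and $\sigma^2$ its variance, and put $v=1-\lambda z$.

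*The approximant.* Step 1 used only that $w^{2k}$ is a real polynomial in $z$ of degree $2k$ with no zeros on the unit circle. Repeat it with $w^{2k-1}v$ in place of $w^{2k}$. Now $G=w^sH(1/z)$, where

$$
H(u)=(1-\rho u)^{-s}(1-\lambda u)^{-1}=\sum_{l\ge0}h_lu^l .
$$

We obtain an odd admissible $f$ with

$$
1-f=\frac{2\operatorname{Re}(\bar w^{2k-1}\bar vR)}{|w|^{2k-1}},\qquad
R=\sum_{j,l\ge0}b_{n+j+l}\,\rho^{n+j+l}h_l\,z^{n+j}.
$$

*Its error.* For $r\ge k$, the computation in Step 4 and Euler's beta integral give

$$
b_r\rho^r=(-1)^k\frac{\Gamma(k+\frac12)\Gamma(r-k+\frac12)}{\pi\,r!}\,\rho^r
=\frac{(-1)^k}\pi\int_0^\rho u^{r-k-\frac12}(\rho-u)^s\,du .
$$

The series $\sum(uz)^j$ and $\sum h_lu^l$ converge absolutely and uniformly for $0\le u\le\rho$. Summing under the integral,

$$
R=\frac{(-1)^kz^n}{\pi}\int_0^\rho u^{m-\frac12}(\rho-u)^s\frac{H(u)}{1-uz}\,du
=\frac{(-1)^kJz^n}{2v}\int_0^\rho K(u)p(u)\,du,
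$$

where

$$
K(u)=\frac{(1-u^2)(1-\lambda z)}{(1-\lambda u)(1-uz)} .
$$

We have $K(\lambda)=1$. Moreover, $|K''(u)|$ is bounded in terms of $a$ alone for $u,\lambda\in[0,\rho]$ and $|z|=1$. In the Taylor expansion of $K$ about the mean $\lambda$, the linear term integrates to zero, so $\int Kp\,du=1+O(\sigma^2)$. Consequently, uniformly in $\theta$,

$$
1-f=(-1)^kJ\bigl(\cos\varphi+O(\sigma^2)\bigr),\qquad \varphi=n\theta-(2k-1)\arg w-2\arg v .
$$

This $\varphi$ also runs continuously from $0$ to $n\pi$. Step 3 therefore gives $L_m^k(a)=J(1+O(\sigma^2))$.

*The variance.* Let $\psi=-\log p$. On $(0,\rho)$ we have $0<\rho-u\le1-\rho u\le1$, and hence

$$
\psi''(u)=\frac{m-\frac12}{u^2}+s\left(\frac1{(\rho-u)^2}-\frac{\rho^2}{(1-\rho u)^2}\right)-\frac1{(1-u)^2}-\frac1{(1+u)^2}\ \ge\ \kappa,
$$

where $\kappa=(n-1)(1-\rho^2)-2(1-\rho)^{-2}$.

Since $k,m\ge1$, the density $p$ vanishes at both endpoints and $p'$ is integrable. Integrating by parts and using $\int(u-\lambda)p\,du=0$, we get

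$$
1=-\int_0^\rho(u-\lambda)p'(u)\,du=\int_0^\rho(u-\lambda)\bigl(\psi'(u)-\psi'(\lambda)\bigr)p(u)\,du\ge\kappa\sigma^2 .
$$

Thus $\sigma^2=O(1/n)$, with a constant that depends only on $a$. ∎

For example, let $k=qm$ with a fixed positive integer $q$. Then $J=\frac2\pi\int_0^\rho A(u)e^{mS(u)}\,du$, where

$$
S(u)=\log u+q\log\frac{\rho-u}{1-\rho u},\qquad A(u)=\frac1{1-u^2}\sqrt{\frac{1-\rho u}{u(\rho-u)}} .
$$

The function $A$ is integrable and continuous on $(0,\rho)$. We have $S''<0$, and $S\to-\infty$ at both endpoints, so $S$ has a unique maximum point $u_q$. Theorem 3 and Laplace's method give

$$
L_m^{qm}(a)\sim A(u_q)\sqrt{\frac{8}{\pi m\,|S''(u_q)|}}\;e^{mS(u_q)}\qquad(m\to\infty).
$$

The case $q=1$, where $u_1=(1-\sqrt a)/(1+\sqrt a)$, was obtained in [PY, Section 6] by a symmetry argument.

## References

[A] N. I. Akhiezer (Achieser), *Theory of Approximation*, Dover, New York, 1992.

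[EY] A. Eremenko and P. Yuditskii, Uniform approximation of sgn x by polynomials and entire functions, *J. Anal. Math.* 101 (2007), 313–324. arXiv:math/0604324.

[EY2] A. Eremenko and P. Yuditskii, Polynomials of the best uniform approximation to sgn(x) on two intervals, arXiv:1008.3765.

[GT] M. H. Gutknecht and L. N. Trefethen, Real polynomial Chebyshev approximation by the Carathéodory–Fejér method, *SIAM J. Numer. Anal.* 19 (1982), 358–371.

[LP] A. Lukashov and D. Prokhorov, Approximation of sgn(x) on two symmetric intervals by rational functions with fixed poles, arXiv:1411.6923.

[NPVY] F. Nazarov, F. Peherstorfer, A. Volberg and P. Yuditskii, Asymptotics of the best polynomial approximation of $|x|^p$ and of the best Laurent polynomial approximation of sgn(x) on two symmetric intervals, *Constr. Approx.* 29 (2009), 23–39. arXiv:0903.3652.

[PY] F. Peherstorfer and P. Yuditskii, Uniform approximation of sgn(x) by rational functions with prescribed poles, *J. Math. Phys. Anal. Geom.* 3 (2007), 95–108. arXiv:math/0608253.

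[T] L. N. Trefethen, Near-circularity of the error curve in complex Chebyshev approximation, *J. Approx. Theory* 31 (1981), 344–367.
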